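\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ssum}[1]{\sum_{\substack{#1}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Many divisors in a dyadic interval]{A short count of the integers with many divisors in a dyadic interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford, Gabdullin and Pratt recently determined how many $n\le x$ have at least $r$ divisors in $(y,2y]$, up to a bounded factor. We give a short, self-contained proof of their theorem in its full range.
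\end{abstract}

\maketitle

\section{Introduction}

Write $\tau(n;y,z)$ for the number of $d\mid n$ with $y<d\le z$, and put
\[
H_{\ge r}(x,y,z)=\#\{n\le x:\tau(n;y,z)\ge r\},\qquad
E(\theta)=\frac{1+\theta}{\log 2}\log\Big(\frac{e\log 2}{1+\theta}\Big).
\]
The order of $H_{\ge 1}(x,y,z)$ was found by Ford \cite{F1}, who gave a shorter treatment of the case $z=2y$ in \cite{F2}. Ford, Gabdullin and Pratt \cite[Theorem 1.1]{FGP} then allowed $r$ to grow, with the following result.

\begin{theorem}\label{thm}
Let $\delta>0$, and suppose that $Y=\min(y,x/(2y))$ exceeds a suitable absolute constant. If $r=(\log Y)^{\theta}$ with $0\le\theta\le\log 4-1-\delta$, then
\[
H_{\ge r}(x,y,2y)\asymp_\delta\frac{x\log(2r)}{(\log Y)^{1-E(\theta)}(\log\log Y)^{3/2}}.
\]
\end{theorem}

The proof in \cite{FGP} passes to squarefree integers, sorts the $r$ divisors by their largest prime factors, and then appeals to the estimates of \cite[Lemmas 4.8, 4.9 and 13.2]{F1}, which rest on a study of uniform order statistics. We give a proof that needs none of these steps. It quotes only textbook estimates for primes and for integers without small prime factors. The implied constant comes out absolute in the lower bound and $O(1/\delta)$ in the upper bound. When $r=1$, the argument also avoids the Smirnov-type bounds and the Abel identity used in \cite{F2}.

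Three devices account for the saving. First, we split the integers into classes that come from divisor-closed sets, on each of which a first moment suffices for the upper bound. Second, an exact product identity supplies the factor $\log(2r)/\log\log Y$ in the lower bound. Third, our weights and sets behave monotonically when a prime factor is deleted, and this disposes of every exceptional configuration.

Much is retained from earlier work. The barrier condition on the prime factors, the integers $apb$ of Section \ref{sec:deduce}, and the method of counting close pairs of divisors are Ford's \cite{F1,F2}. So is the use of cyclic averaging in the lower bound for $r=1$: our Lemma \ref{lem:cyclic} refines \cite[Lemma 2.4]{F2}. Related averages for L\'evy processes appear in \cite{CHY}. The form of the reduction follows \cite{FGP}, and our function $K$ is modelled on their Lemma 2.1(c). Koukoulopoulos and Tao \cite{KT} use level sets of a similar function to take moments of the Erd\H os--Hooley $\Delta$-function. Green and Sawhney \cite{GS} use Poisson walks, in a much finer analysis, to obtain an asymptotic formula in the permutation analogue of the case $r=1$.

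\subsection{Heuristic argument}
This subsection is only motivation. The mean of $\tau(n;y,2y)$ is about $1$. If $n$ is sampled with this weight, each small prime becomes twice as likely to divide it, so the number of $p\mid n$ with $2^{j-1}<\log p\le 2^j$ is nearly Poisson with mean $\log 4$. Let $S_j+j$ be the number of $p\mid n$ with $\log p\le 2^j$. Then $S_j$ is a random walk, which we follow until $2^j\approx\log Y$. The first $S_j+j$ primes generate $2^{S_j+j}$ divisors in a range of logarithmic length about $2^j$. So a divisor in $(y,2y]$ should typically be one of about $2^{\max S_j}$, and removing the weight suggests
\[
\frac{H_{\ge r}(x,y,2y)}{x}\approx\sum_{2^h\ge r}2^{-h}\,\PP(\max S_j=h).
\]
The walk has drift $\log 4-1>0$. When $\theta<\log4-1$, the cheapest way for it to stay below height $h\approx\log r/\log 2$ is to reach that height just as time runs out. The chance of being there at that time has a factor $(\log\log Y)^{-1/2}$, and the cycle lemma gives a further $h/\log\log Y$.

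\subsection{Notation}
The letter $p$ is reserved for primes. As usual, $\tau(n)$ counts divisors, $\omega(n)$ counts distinct prime factors, and $P^+(n)$, $P^-(n)$ are the greatest and least prime factors, with $P^+(1)=1$ and $P^-(1)=\infty$. Let $\sP(Y)$ consist of the squarefree $q$ with $P^+(q)\le Y$. A set is \emph{divisor-closed} if it contains all divisors of its members. Implied constants carry no dependence beyond that shown in subscripts.

We keep the hypotheses of Theorem \ref{thm} throughout. Put $L=\log\log Y$ and $\rho=(1+\theta)/\log 2$, and define the integer $k$ by
\begin{equation}\label{kdef}
\tfrac14 r\log Y<2^k\le\tfrac12 r\log Y.
\end{equation}
Then
\begin{equation}\label{rho}
\frac1{\log 2}\le\rho\le 2-\frac{\delta}{\log 2},\qquad k=\rho L+O(1),\qquad E(\theta)=\rho-\rho\log\rho.
\end{equation}

\subsection{The primary reduction}
Let $\kappa=5/4$. Call $j\ge0$ \emph{rich} for $a$ if at least $r$ divisors of $a$ lie in $[\kappa^j,\kappa^{j+1})$, and let $R(a)$ be the number of rich $j$.

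For squarefree $a$ with $\omega(a)\le k$, define the \emph{cost} $c(a)$ by
\[
c(1)=\frac1r,\qquad c(a)=\frac{\log a}{\tau(a)}\quad(a>1).
\]
Let $K(n)$ be the least cost of such an $a$ dividing $n$. Finally, let $g$ be the multiplicative function on squarefree integers with
\[
g(p)=\sum_{\nu\ge1}\frac{2\nu}{p^\nu}=\frac2p+O\Big(\frac1{p^2}\Big).
\]

\begin{prop}\label{prop}
Let $M=(\log Y)^{1+E(\theta)}L^{-3/2}\log(2r)$. Then
\[
\textup{(a)}\quad\sum_{q\in\sP(Y)}g(q)K(q)\ll\frac M\delta,\qquad\qquad
\textup{(b)}\quad\sum_{a\le Y^{1/100}}\frac{R(a)}a\gg M.
\]
\end{prop}

After one lemma in Section \ref{sec:prelim}, Section \ref{sec:deduce} shows that the proposition implies the theorem. Parts (a) and (b) occupy Sections \ref{sec:upper} and \ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

We use Stirling's formula, Chebyshev's bounds $\sum_{l\le z}\Lambda(l)\ll z$ and $\pi(z)\ll z/\log z$, and Mertens' estimates
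\begin{equation}\label{mertens}
\sum_{p\le z}\frac1p=\log\log z+c_0+O\Big(\frac1{\log z}\Big),\qquad
\sum_{p\le z}\frac{\log p}p\ll\log z\qquad(z\ge2).
\end{equation}
For all sufficiently large $z$ and all $X\ge2z$, we also have
\begin{equation}\label{sieve}
\sum_{z<p\le\kappa z}\frac1p\gg\frac1{\log z},\qquad
\#\{X/\kappa<b\le X:P^-(b)>z\}\gg\frac X{\log z}.
\end{equation}
The first bound follows from the prime number theorem, and the second from the asymptotic formula in \cite[Theorem III.6.4]{Ten}.

The next lemma is Chebyshev's classical device of inserting $\log b$ (compare \cite[Theorems 01 and 61]{HT}), applied in two variables.

\begin{lem}\label{lem:pairs}
If $\cB$ is divisor-closed and $X_1,X_2\ge\sqrt Y$, then
\[
\#\{(d_1,d_2):d_1\le X_1,\ d_2\le X_2,\ d_1d_2\in\cB\}\ll\frac{X_1X_2}{\log^2Y}\ssum{b\in\cB\\P^+(b)\le Y}\frac{\tau(b)}b.
\]
\end{lem}

\begin{proof}
Let $X\ge\sqrt Y$. Since $\log X\le X/b+\sum_{l\mid b}\Lambda(l)$, and $b/l\in\cB$ whenever $b\in\cB$ and $l\mid b$, we have
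\[
(\log X)\ssum{b\in\cB\\b\le X}1\le\ssum{b\in\cB\\b\le X}\bigg(\frac Xb+\sum_{l\le X/b}\Lambda(l)\bigg)\ll X\ssum{b\in\cB\\b\le X}\frac1b.
\]
The part of $b$ composed of primes $\le Y$ is again in $\cB$, and
$\prod_{Y<p\le X}(1-1/p)^{-1}\ll\log X/\log Y$. Therefore
\begin{equation}\label{onevar}
\#\{b\in\cB:b\le X\}\ll\frac X{\log Y}\ssum{b\in\cB\\P^+(b)\le Y}\frac1b.
\end{equation}
For each $d$, the set $\{d':dd'\in\cB\}$ is divisor-closed. So we may apply \eqref{onevar} to $d_2$ with $d_1$ fixed, interchange the sums, and apply it to $d_1$ with $d_2$ fixed.
\end{proof}

\section{Deducing Theorem \ref{thm} from Proposition \ref{prop}}\label{sec:deduce}

We must show that $xM/\log^2Y\ll H_{\ge r}(x,y,2y)\ll xM/(\delta\log^2Y)$.

\subsection*{The lower bound}
Put $z=\min(2Y,x^{1/4})$. As $x\ge2Y^2$, we have $\sqrt Y\le z\le2Y$. Consider the integers $n=apb\in(x/\kappa,x]$ with
\[
a\le Y^{1/100},\qquad P^-(b)>z,\qquad Y\kappa^{-j}<p\le Y\kappa^{1-j}
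\]
for some $j$ that is rich for $a$. Such an $n$ has at least $r$ divisors $d\in(Y,\kappa^2Y)$. If $Y=y$, these lie in $(y,2y]$. If $Y=x/(2y)$, then their complements $n/d$ do, because $\kappa^3<2$.

Each $n$ arises at most four times. Indeed $Y^{0.99}<p<2Y$, so $a$ is the part of $n$ composed of primes $\le Y^{1/100}$. If $z=2Y$, then $p=P^-(n/a)$. Otherwise $z=x^{1/4}$, and $n/a$ has at most four prime factors.

We have $x/(ap)\ge x/(2Y^{1.01})\ge\frac12x^{0.495}\ge2z$. So \eqref{sieve} gives $\gg x/(ap\log Y)$ choices for $b$, and shows that $\sum1/p\gg1/\log Y$ for each rich $j$. Hence
\[
H_{\ge r}(x,y,2y)\gg\frac x{\log^2Y}\sum_{a\le Y^{1/100}}\frac{R(a)}a,
\]
and Proposition \ref{prop}(b) applies.

\subsection*{The upper bound}
For each $n$, let $a(n)$ be the smallest divisor of $n$ with cost $K(n)$. Fix a value $a$ taken by this function. Then $a\le\sqrt Y$, since for $a>1$ the inequality $c(a)\le c(1)$ gives $\log a\le2^k/r\le\frac12\log Y$. The key observation is that
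\[
\cB_a=\{b:a(ab)=a\}
\]
is divisor-closed: replacing $b$ by a divisor only removes competitors of $a$.

Cover $(y/a,2y]$ by $O(\log 2a)$ intervals $(u,2u]$ with $y/(2a)<u\le y$. Both $X_1=2u$ and $X_2=x/(au)$ are at least $Y/a\ge\sqrt Y$. Applying Lemma \ref{lem:pairs} for each $u$, we get
\begin{equation}\label{first}
\ssum{b\in\cB_a\\b\le x/a}\tau(b;y/a,2y)\ll\frac{x\log 2a}{a\log^2Y}\ssum{b\in\cB_a\\P^+(b)\le Y}\frac{\tau(b)}b.
\end{equation}

Now let $n=ab\le x$ satisfy $a(n)=a$ and $\tau(n;y,2y)\ge r$. If $a=1$, then $b$ contributes at least $r$ to the left side of \eqref{first}. If $a>1$, it contributes at least $1$, because any $d\mid n$ in $(y,2y]$ yields the divisor $d/\gcd(d,a)$ of $b$ in $(y/a,2y]$. In both cases, by the definition of $c(a)$, the number of these $n$ is
\[
\ll\frac x{\log^2Y}\ssum{b\in\cB_a\\P^+(b)\le Y}c(a)\,\frac{\tau(a)\tau(b)}{ab}.
\]
Sum over $a$. Each integer $n'=ab$ that occurs has $P^+(n')\le Y$, and it occurs only for $a=a(n')$. Thus $c(a)=K(n')=K(q)$, where $q$ is the product of the primes dividing $n'$. Also $\tau(a)\tau(b)\le\prod_{p^\nu\|n'}2\nu$, since $a$ is squarefree. Collecting the terms with the same $q$ gives
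\[
H_{\ge r}(x,y,2y)\ll\frac x{\log^2Y}\sum_{q\in\sP(Y)}g(q)K(q),
\]
and Proposition \ref{prop}(a) finishes the deduction. \qed

\section{Proof of Proposition \ref{prop}: upper bound}\label{sec:upper}

Let $\gamma=2^{\rho-1}/\rho$. The function $\rho-2^{\rho-1}$ is strictly concave and vanishes at $1$ and $2$, so \eqref{rho} gives $1-\gamma\gg2-\rho\gg\delta$.

Let $\xi_1,\xi_2,\ldots$ be independent Poisson variables with mean $\log4$, and let $S_n=\xi_1+\cdots+\xi_n-n$. The only fact we need about this walk comes from the cycle lemma of Dvoretzky and Motzkin \cite{DM}. We prove the form of it that we use.

\begin{lem}\label{lem:walk}
For every integer $h\ge1$,
\[
\PP(S_j<h\text{ for }1\le j\le k-h)\ll\frac{h\,2^{(2-\rho)h}\gamma^k}{\delta\,k^{3/2}}.
\]
\end{lem}

\begin{proof}
Let $\sigma$ be the least $n$ with $S_n\ge h$. It is almost surely finite, as $\log4>1$, and our task is to bound $\PP(\sigma>k-h)$. The inequality $(t+i)!\ge t!\,i!$ shows that $\PP(\xi_n\ge t)\le4\,\PP(\xi_n=t)$ for integers $t\ge0$. Conditioning on $\xi_1,\ldots,\xi_{n-1}$, we deduce that
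\[
\PP(\sigma=n)\le4\,\PP(\sigma=n,\ S_n=h).
\]

Given $n$ integers with sum $h$, we claim that at most $h$ of their $n$ cyclic shifts have all proper partial sums less than $h$. Extend the sequence periodically and let $s_0=0,s_1,s_2,\ldots$ be its partial sums, so that $s_{i+n}=s_i+h$. The shift by $i\in[0,n)$ has the stated property exactly when $s_j<s_{i+n}$ for $i\le j<i+n$. If $i_1<\cdots<i_t$ all have it, then $s_{i_1+n}<\cdots<s_{i_t+n}$ and $s_{i_t}<s_{i_1+n}$. Thus $s_{i_1}<\cdots<s_{i_t}<s_{i_1}+h$, which forces $t\le h$.

The law of $(\xi_1,\ldots,\xi_n)$ is invariant under cyclic shifts. Writing $l=n+h$, we therefore have
\[
\PP(\sigma=n)\le4\min(1,h/n)\,\PP(S_n=h)\le\frac{8h}l\cdot\frac{(n\log4)^l}{4^n\,l!}.
\]
By Stirling's formula, $v^l/l!\le e^v/\sqrt l$ for all $v\ge0$. With $v=\rho n\log2$, this gives
\[
\PP(\sigma=n)\le\frac{8h}{l^{3/2}}\Big(\frac2\rho\Big)^l2^{(\rho-2)n}=\frac{8h\,2^{(2-\rho)h}\gamma^l}{l^{3/2}}.
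\]
It remains to sum over $l>k$.
\end{proof}

Let $\omega_j(q)$ be the number of $p\mid q$ with $\log p\le2^j$, and define
\[
\cQ_h=\{q\in\sP(Y):\omega_j(q)<j+h\text{ for }1\le j\le k-h\},\qquad
g(\cQ_h)=\sum_{q\in\cQ_h}g(q).
\]
These sets are divisor-closed, increase with $h$, and equal $\sP(Y)$ for $h\ge k$. Let $m\ge1$ be the integer with $r<2^m\le2r$. Then $m\asymp\log(2r)$ and $\frac18\log Y<2^{k-m}<\frac12\log Y$.

\begin{lem}\label{lem:gQ}
For $h\ge m$,
\[
g(\cQ_h)\ll(\log Y)^2\,\PP(S_j<h\text{ for }1\le j\le k-h).
\]
\end{lem}

\begin{proof}
Let $D_1=\{p:\log p\le2\}$, and $D_j=\{p:2^{j-1}<\log p\le2^j\}$ for $j\ge2$. Put $J=\lceil L/\log2\rceil$. Then $J\ge k-h$, and $D_1,\ldots,D_J$ contain all primes $\le Y$. By \eqref{mertens}, there is an absolute constant $C>0$ with
\[
\sum_{p\in D_j}g(p)\le\lambda_j:=\log4+C2^{-j}.
\]
The $q$ with exactly $b_j$ prime factors in $D_j$ for each $j\le J$ have total weight at most $\prod_{j\le J}\lambda_j^{b_j}/b_j!$. Hence
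\[
g(\cQ_h)\le e^{\lambda_1+\cdots+\lambda_J}\,\PP(\xi_1'+\cdots+\xi_j'<j+h\text{ for }1\le j\le k-h),
\]
where the $\xi_j'$ are independent Poisson variables with means $\lambda_j$. The first factor is at most $e^C4^J\ll\log^2Y$. We may realize $\xi_j'$ as $\xi_j$ plus an independent Poisson variable, so replacing $\xi_j'$ by $\xi_j$ can only increase the probability.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}(a)]
Since $K(q)\le1/r$, the $q\in\cQ_m$ contribute $\ll2^{-m}g(\cQ_m)$. Every other $q$ lies in $\cQ_{h+1}\setminus\cQ_h$ for some $h\ge m$. Fix $h$. For such a $q$, take the largest $j\in[1,k-h]$ with $\omega_j(q)\ge j+h$. The product of the $j+h$ smallest prime factors of $q$ is admissible in the definition of $K(q)$, so
\[
K(q)\le2^{-j-h}\ssum{p\mid q\\\log p\le2^j}\log p.
\]
For each $p$ in this sum, write $q=pq'$. Then $q'\in\cQ_{h+1}$, and $\omega_i(q')=\omega_i(q)-1$ for all $i\ge j$. So $j$ is the largest integer in $[1,k-h]$ with $\omega_j(q')\ge j+h-1$. In particular, \emph{$q'$ determines $j$}. As $\sum_{\log p\le2^j}g(p)\log p\ll2^j$, summing over $p$ with $q'$ fixed gives
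\[
\sum_{q\in\cQ_{h+1}\setminus\cQ_h}g(q)K(q)\ll2^{-h}g(\cQ_{h+1}).
\]
By Lemmas \ref{lem:walk} and \ref{lem:gQ}, it follows that
\[
\sum_{q\in\sP(Y)}g(q)K(q)\ll\sum_{h\ge m}2^{-h}g(\cQ_h)\ll\frac{\gamma^k\log^2Y}{\delta\,k^{3/2}}\sum_{h\ge m}h\,2^{(1-\rho)h}.
\]
The last sum is $\ll m2^{(1-\rho)m}$, because $\rho>1.4$. Finally, by \eqref{rho},
\[
\gamma^k2^{(1-\rho)m}=2^{(\rho-1)(k-m)}\rho^{-k}\asymp(\log Y)^{E(\theta)-1}.
\]
Since $k\asymp L$ and $m\asymp\log(2r)$, the total is $\ll M/\delta$.
\end{proof}

\section{Proof of Proposition \ref{prop}: lower bound}\label{sec:lower}

We use a weighted second moment. The mean of the weight is given by the following lemma.

\begin{lem}\label{lem:cyclic}
Let $l\ge1$ and $T>0$, and suppose that $V=2^{l+1}e^{-T}\ge2$. Then
\[
\idotsint\limits_{0<u_1<\cdots<u_l<T}\frac{du_1\cdots du_l}{1+2e^{-u_1}+\cdots+2^le^{-u_l}}\asymp\frac{T^l}{(l+1)!}\cdot\frac{\log V}V.
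\]
\end{lem}

\begin{proof}
Put $u_0=0$, $u_{l+1}=T$, and $v_i=2e^{u_i-u_{i+1}}$ for $0\le i\le l$. These $l+1$ numbers lie in $(0,2]$ and have product $V$. Reading indices modulo $l+1$, let
\[
Z_s=1+v_s+v_sv_{s+1}+\cdots+v_sv_{s+1}\cdots v_{s+l-1}.
\]
The integrand is $1/Z_0$. We have $v_sZ_{s+1}=Z_s+V-1$. Dividing by $Z_s$ and multiplying over $s$, we obtain
\begin{equation}\label{identity}
\prod_{s=0}^l\Big(1+\frac{V-1}{Z_s}\Big)=V.
\end{equation}
The last term of $Z_s$ is $V/v_{s+l}\ge V/2$, so $0<(V-1)/Z_s<2$. Taking logarithms in \eqref{identity} therefore gives $\sum_s1/Z_s\asymp(\log V)/V$. Rotating the gaps $u_{i+1}-u_i$ preserves Lebesgue measure on the simplex, so all $l+1$ functions $1/Z_s$ have the same integral. The simplex has volume $T^l/l!$, and the lemma follows.
\end{proof}

Let $A$ be a large integer, to be fixed in Lemma \ref{lem:mass}, and let $Y$ be large in terms of $A$. Until $A$ is fixed, no implied constant depends on it. Let $\cP$ be the set of primes in $(A,Y^{1/A}]$, so that
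\[
T:=\sum_{p\in\cP}\frac1p=L-\log(A\log A)+O(1).
\]
For $a=p_1\cdots p_l$ with $p_1\le\cdots\le p_l$ in $\cP$, define
\[
Z(a)=1+\sum_{i=1}^l2^i\,\frac{\log A}{\log p_i}.
\]
Inserting a prime never lowers the index of another, so
\begin{equation}\label{mono}
Z(pa)\ge Z(a)\ge1\qquad(p\in\cP).
\end{equation}
Summing over all ordered $l$-tuples, with repetitions allowed, put
\[
G_l=\frac1{l!}\sum_{p_1,\ldots,p_l\in\cP}\frac1{p_1\cdots p_l\,Z(p_1\cdots p_l)}.
\]
Partition $(0,T]$ into consecutive intervals of length $1/p$, one for each $p\in\cP$ in increasing order. If $u$ lies in the interval of $p$, then $\log p\asymp e^u\log A$ by \eqref{mertens}. Hence $G_l$ has the same order as the integral in Lemma \ref{lem:cyclic}. For $k-2\le l\le k$, \eqref{kdef} gives $2^{l+1}e^{-T}\asymp rA\log A$, so this quantity exceeds $2$ when $A$ is large. As $T\asymp k$, the lemma yields
\begin{equation}\label{G}
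G_{k-2}\asymp G_{k-1}\asymp G_k\asymp\frac{e^T}{2^k}\cdot\frac{T^k}{(k+1)!}\,\log(rA).
\end{equation}

Let $\cA$ be the set of $a\le Y^{1/100}$ that are products of $k$ distinct primes from $\cP$.

\begin{lem}\label{lem:mass}
If $A$ is a large enough absolute constant, then
\[
\sum_{a\in\cA}\frac1{aZ(a)}\ge\frac{G_k}2.
\]
\end{lem}

\begin{proof}
We bound the contribution to $G_k$ of the tuples whose product is not in $\cA$. If two entries are equal, delete both and use \eqref{mono}. These tuples contribute at most
\[
\frac1{k!}\binom k2(k-2)!\,G_{k-2}\sum_{p>A}\frac1{p^2}\le\frac{G_{k-2}}A.
\]
If $p_1\cdots p_k>Y^{1/100}$, insert the factor $100\sum_i\log p_i/\log Y>1$, and delete $p_i$ in the $i$th term. These tuples contribute at most
\[
\frac{100\,G_{k-1}}{\log Y}\sum_{p\le Y^{1/A}}\frac{\log p}p\ll\frac{G_{k-1}}A.
\]
By \eqref{G}, the total is $O(G_k/A)$.
\end{proof}

From now on $A$ is fixed. Let $W(a)$ be the number of ordered pairs $(d,d')$ of divisors of $a$ with $\frac12<d/d'<2$.

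\begin{lem}\label{lem:second}
We have
\[
\sum_{a\in\cA}\frac{W(a)}{aZ(a)^2}\ll2^kG_k.
\]
\end{lem}

\begin{proof}
The pairs with $d=d'$ contribute at most $2^kG_k$, since $Z(a)\ge1$. For any other pair, let $p$ be the largest prime dividing exactly one of $d,d'$. By symmetry we may suppose that $p\mid d$. Write $d=pf$ and $a=pb$, where $b=p_1\cdots p_{k-1}$ with $p_1<\cdots<p_{k-1}$. Then $f$ and $d'$ divide $b$, and they are distinct because $p>2$.

Fix $b$, $f$ and $d'$, and let $p_i$ be the largest prime dividing exactly one of $f,d'$. Then $p>p_i$ and $U<p<4U$, where $U=d'/(2f)$. If there is any such $p$, then $4U>p_i$, and so
\[
\sum\frac1p\le\frac{\pi(4U)}U\ll\frac1{\log p_i}.
\]
For given $b$ and $i$, there are $4^{i-1}\cdot2\cdot2^{k-1-i}=2^{k+i-2}$ pairs $(f,d')$. Since $Z(a)\ge Z(b)$, the pairs with $d\ne d'$ contribute
\[
\ll2^k\sum_b\frac1{bZ(b)^2}\sum_{i=1}^{k-1}\frac{2^i}{\log p_i}\le2^k\sum_b\frac1{bZ(b)}\le2^kG_{k-1}\ll2^kG_k.\qedhere
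\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}(b)]
Let $a\in\cA$. Its $2^k$ divisors meet at most $1+5\log a\le\frac18\log Y$ of the intervals $[\kappa^j,\kappa^{j+1})$. Those with $j$ not rich hold at most $\frac18r\log Y<2^{k-1}$ divisors in all, so the rich ones hold at least $2^{k-1}$. Any two divisors in the same interval form a pair counted by $W(a)$, and the Cauchy--Schwarz inequality gives $4^{k-1}\le R(a)W(a)$. By Lemma \ref{lem:mass} and Cauchy--Schwarz again,
\[
(2^{k-2}G_k)^2\le\bigg(\sum_{a\in\cA}\frac{\sqrt{R(a)W(a)}}{aZ(a)}\bigg)^2\le\sum_{a\in\cA}\frac{R(a)}a\sum_{a\in\cA}\frac{W(a)}{aZ(a)^2}.
\]
Now apply Lemma \ref{lem:second} and \eqref{G}. Since $T=L+O(1)$ and $k\ll L$, we obtain
\[
\sum_{a\in\cA}\frac{R(a)}a\gg2^kG_k\asymp(\log Y)\log(2r)\,\frac{L^k}{(k+1)!}.
\]
By Stirling's formula and \eqref{rho},
\[
\frac{L^k}{(k+1)!}\asymp L^{-3/2}\Big(\frac e\rho\Big)^{\rho L}=L^{-3/2}(\log Y)^{E(\theta)}.
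\]
So the sum is $\gg M$. This proves Proposition \ref{prop}, and with it Theorem \ref{thm}.
\end{proof}

\end{document}
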